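\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TI}{\mathcal{T}^{(I)}}
\newcommand{\TII}{\mathcal{T}^{(II)}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}

\title[Sarkisov links from curves on cubic surfaces]
{Sarkisov links from curves on smooth cubic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zikas classified the curves on a smooth cubic surface whose blowup in $\PP^3$
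is not weak Fano but still initiates a Sarkisov link. We give a short proof of
his theorem by running the minimal model program with the cubic as boundary.
This shows that a curve induces a link exactly when the anticanonical divisor
of the blowup is big on the cubic. No anti-flip has to be described, and the
six types of curves are found by hand.
\end{abstract}

\maketitle

\section{Introduction}

By the Sarkisov program \cite{Corti,HM}, every birational map between Mori
fibre spaces factors into elementary maps called links. A link starting from
$\PP^3$ begins with a divisorial extraction, and a basic example of one is the
blowup $X\to\PP^3$ of a smooth curve $C$. One would like to know when this
blowup can be completed to a link.

Blanc and Lamy \cite{BL} treated the case where $X$ is weak Fano. In the
remaining case the link must pass through an anti-flip, and anti-flips can
create singularities that are not terminal. Zikas \cite{Zikas} solved the
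problem for curves on a smooth cubic surface $S$. To state his result, present
$S$ as the blowup of $\PP^2$ at six points, with exceptional curves
$e_1,\dots,e_6$, and let $L$ be the pullback of a line. The \textbf{type} of
$C\sim kL-\sum m_ie_i$ is $(k;m_1,\dots,m_6)$. The presentation can be chosen
so that
\begin{equation}\label{eq:normal}
m_1\geq m_2\geq\dots\geq m_6 \qquad\text{and}\qquad k\geq m_1+m_2+m_3
\end{equation}
(see \cite[Set-up 4.1]{BL}), and we always make such a choice.

\begin{theorem}[{\cite[Theorem 1.1]{Zikas}}]\label{thm:main}
Let $C$ be a smooth curve on a smooth cubic surface $S\subset\PP^3$ such that
the blowup $X$ of $\PP^3$ along $C$ is not weak Fano. Set
\begin{align*}
\TII&=\{(3;1,1,0,0,0,0),\ (3;2,0,0,0,0,0),\\
    &\qquad (4;2,1,1,1,0,0),\ (5;2,1,1,1,1,1)\},\\
\TI&=\{(3;2,1,0,0,0,0),\ (5;3,1,1,1,1,1)\}.
\end{align*}
\begin{enumerate}
\item The curve $C$ induces a Sarkisov link if and only if its type lies in
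$\TII\cup\TI$.
\item For the types in $\TII$, the link is of Type II and ends at a terminal
Fano $3$-fold of Picard rank $1$.
\item For the two types in $\TI$, the link is of Type I and ends at a terminal
del Pezzo fibration, of degree $5$ for the first type and $4$ for the second.
\end{enumerate}
\end{theorem}

We deduce this from the following criterion, which holds whether or not $X$ is
weak Fano.

\begin{theorem}\label{thm:criterion}
A smooth curve $C$ on a smooth cubic surface $S\subset\PP^3$ induces a Sarkisov
link if and only if the divisor $-4K_S-C$ on $S$ is big.
\end{theorem}

The proof in \cite{Zikas} finds the six candidates by an algorithmic search and
shows, using \cite{BCHM}, that $X$ is a Mori dream space. It then computes the
normal bundles of the multisecant lines, builds their anti-flips explicitly to
see that they are terminal, and checks that the resulting $3$-folds are weak
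Fano. We need none of these steps. Identify $S$ with its strict transform in
$X$. Then $-(K_X+S)$ is the pullback of a plane, so the whole $2$-ray game on
$X$, anti-flips included, is a minimal model program for the pair $(X,S)$. The
discrepancies of this pair start out non-negative, and each flip strictly
increases those that it affects. Hence all the flips produce terminal
$3$-folds, and only the last contraction needs to be examined. The one deep
input is the log minimal model program in dimension three.

Controlling singularities through an auxiliary pair is an old idea. It is used
with a mobile boundary by Corti \cite{Corti}, and with a reduced anticanonical
boundary by Corti and Kaloghiros \cite{CK}. The pair $(X,(1-\varepsilon)S)$
appears in \cite{Zikas} and \cite{DZ}, where it serves to show that $X$ is a
Mori dream space. Our observation is that, with coefficient one, it also gives
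terminality. The necessity in Theorem \ref{thm:criterion} is a form of the known
condition that $-K_X$ be interior to the movable cone \cite[Lemma 2.9]{AK}. From
\cite{Zikas} we keep the ideas of testing $C$ against its highest secant line
and against conics, and of using a pencil of cubics for the types in $\TI$. The
explicit method of \cite{Zikas} also gives the singular points and anticanonical
degrees of the targets. These are not part of Theorem \ref{thm:main}, and we do
not compute them.

Sections \ref{sec:notation} and \ref{sec:prelim} fix the setting and state the
general results that we use. Section \ref{sec:cubic} finds the six types.
Section \ref{sec:existence} proves Theorem \ref{thm:criterion} and part (1) of
Theorem \ref{thm:main}, and Section \ref{sec:study} proves parts (2) and (3).

\section{Notation \& Conventions}\label{sec:notation}

We work over $\CC$ and follow the terminology of \cite{KM}. Curves are integral
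and projective, and $3$-folds are normal and projective. A $3$-fold is
\textbf{weak Fano} if its anticanonical divisor is nef and big. Recall that a
divisor is big if and only if it is $\QQ$-linearly equivalent to the sum of an
ample and an effective $\QQ$-divisor. We write $a(F,X,\Delta)$ for the
discrepancy of a divisor $F$ over a pair $(X,\Delta)$, and $a(F,X)$ when
$\Delta=0$. Thus $X$ is \textbf{terminal} if $a(F,X)>0$ for every exceptional
$F$.

A \textbf{pseudo-isomorphism} $\chi\colon X\dashrightarrow X'$ is a birational
map that is an isomorphism in codimension one. We write $D'=\chi_*D$ for a
divisor $D$ on $X$. This identifies the class groups $\Cl(X)$ and $\Cl(X')$, as
well as the linear systems $|D|$ and $|D'|$. We denote by $U\subset X$ and
$U'\subset X'$ the largest open sets that $\chi$ identifies. For $3$-folds,
their complements have dimension at most one.

\section{Preliminaries}\label{sec:prelim}

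\subsection{Sarkisov links}

Let $\pi\colon X\to\PP^3$ be the blowup of a smooth curve $C$. For links that
begin with $\pi$, the usual definition reads as follows.

\begin{definition}\label{def:link}
A \textbf{Sarkisov diagram} for $C$ is a diagram
\[
\xymatrix@R=0.5cm{
X\ar[d]_{\pi}\ar@{-->}[r]^{\chi} & X'\ar[d]^{g}\\
\PP^3 & Z}
\]
in which
\begin{enumerate}
\item $\chi$ is a pseudo-isomorphism onto a $\QQ$-factorial terminal $3$-fold;
\item $g$ is the contraction of a $K_{X'}$-negative extremal ray, and is
divisorial or of fibre type;
\item $g\circ\chi$ is not $\pi$ followed by an isomorphism.
\end{enumerate}
If such a diagram exists, $C$ \textbf{induces a Sarkisov link}. The link is of
\textbf{Type I} if $g$ is of fibre type, and of \textbf{Type II} if $g$ is
divisorial.
\end{definition}

Here $\rho(X')=2$ and $\rho(Z)=1$. A link of Type I ends at the Mori fibre space
$X'\to Z$. A link of Type II ends at $Z$, which is $\QQ$-factorial and terminal
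by \cite[Proposition 3.36 and Corollary 3.43]{KM}, and is Fano because it is
rational of Picard rank $1$.

\subsection{Log flips}

We use the existence and termination of log flips in dimension three in the
following form. It is obtained by stopping the log minimal model program at the
first step that is not a flip.

\begin{theorem}[\cite{Shokurov,Kawamata,FA}]\label{thm:mmp}
Let $X$ be a $\QQ$-factorial $3$-fold and $(X,\Delta)$ a dlt pair such that
$K_X+\Delta$ is not pseudoeffective. Then there is a composition
$\chi\colon X\dashrightarrow X'$ of finitely many (possibly zero)
$(K+\Delta)$-flips, with $X'$ $\QQ$-factorial, and a contraction
$g\colon X'\to Z$ of a $(K_{X'}+\Delta')$-negative extremal ray which is
divisorial or of fibre type.
\end{theorem}

We also need three textbook facts.

\begin{lemma}[{\cite[Corollary 2.31, Lemma 3.38, Corollary 5.18]{KM}}]
\label{lem:standard}\leavevmode
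\begin{enumerate}
\item If $X$ is smooth and $\Delta$ is a smooth prime divisor, then
$a(F,X,\Delta)\geq0$ for every exceptional divisor $F$ over $X$.
\item If $\chi\colon X\dashrightarrow X'$ is a composition of
$(K+\Delta)$-flips, then
\[
a(F,X',\Delta')\geq a(F,X,\Delta)
\]
for every $F$. The inequality is strict if the centre of $F$ on $X'$ lies in
$X'\setminus U'$.
\item A terminal $3$-fold has only finitely many singular points.
\end{enumerate}
\end{lemma}

\subsection{Setup}

From now on $C$ lies on a smooth cubic surface $S$. The strict transform of $S$
in $X$ maps isomorphically onto $S$, and we denote it by the same letter. The
group $\Cl(X)$ is freely generated by the pullback $H$ of a plane and the
exceptional divisor $E$. We have $-K_X\sim4H-E$ and $S\sim3H-E$. With
$h=H|_S\sim-K_S$, this gives
\begin{equation}\label{eq:basic}
-K_X\sim H+S,\qquad -K_X|_S\sim4h-C,\qquad S|_S\sim3h-C.
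\end{equation}

\begin{lemma}\label{lem:weakFano}
The $3$-fold $X$ is weak Fano if and only if $4h-C$ is nef.
\end{lemma}

\begin{proof}
The divisor $H+S$ is big, and it is non-negative on every curve not contained
in $S$.
\end{proof}

\begin{lemma}\label{lem:sign}
Consider a Sarkisov diagram for $C$. Let $\gamma$ be a curve contracted by $g$,
and let $M$ be a divisor on $X$ such that $M'$ is the pullback of a general very
ample divisor on $Z$. Then $M|_S$ is effective or zero. If $D$ is $-K_X$ or $S$,
then
\[
D\sim_\QQ\alpha H+\beta M,
\]
where $\beta>0$ and $\alpha$ is a positive multiple of $D'\cdot\gamma$.
\end{lemma}

\begin{proof}
The systems $|H|$ and $|M'|$ are base point free, so $|H'|$ and $|M|$ have no
fixed components. This gives the claim about $M|_S$. It also gives
$H'\cdot\gamma\geq0$, and $M\cdot f\geq0$ for a curve $f$ contracted by $\pi$.
Indeed, each of $g$ and $\pi$ contracts infinitely many curves, all numerically
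proportional, and only finitely many of them can lie in the base locus.

Positive multiples of $H$ define $\pi$, and those of $M$ define $g\circ\chi$. By
Definition \ref{def:link}(3), $H$ and $M$ are not proportional, so they form a
basis of $\Cl(X)\otimes\QQ$. We have $H\cdot f=0$ and $M'\cdot\gamma=0$, and no
curve is numerically trivial. Therefore $M\cdot f>0$ and $H'\cdot\gamma>0$.
Writing $D\sim_\QQ\alpha H+\beta M$, we conclude from
\[
1=D\cdot f=\beta\,(M\cdot f)\qquad\text{and}\qquad
D'\cdot\gamma=\alpha\,(H'\cdot\gamma).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:necessary}
If $C$ induces a Sarkisov link, then $4h-C$ is big.
\end{corollary}

\begin{proof}
Take $D=-K_X$ in Lemma \ref{lem:sign}. Then $\alpha>0$, so
$4h-C\sim_\QQ\alpha h+\beta M|_S$ is big.
\end{proof}

\section{Curves on smooth cubic surfaces}\label{sec:cubic}

We use the following facts about $S$ (see \cite[V.4]{Hartshorne}). The class $h$
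has type $(3;1,1,1,1,1,1)$. The $27$ lines are the curves
\[
e_i,\qquad l_{i,j}\sim L-e_i-e_j,\qquad c_i\sim2L-\sum_{j\neq i}e_j,
\]
and a divisor is nef if and only if it is non-negative on all of them. The lines
$c_1,\dots,c_6$ are disjoint. Contracting them gives a birational morphism to
$\PP^2$, under which a line pulls back to the class $\Lambda$ of type
$(5;2,2,2,2,2,2)$. In particular $\Lambda$ is big. Finally, put
\[
q=c_1+l_{1,6}.
\]
This conic is nef, since it has intersection zero with both of its components.

\begin{proposition}\label{prop:list}
The divisor $4h-C$ is big and not nef if and only if the type of $C$ lies in
$\TII\cup\TI$. We have $C\cdot q=7$ for the types in $\TII$, and $C\cdot q=6$
for those in $\TI$.
\end{proposition}

\begin{proof}
Put
\[
r=m_2+\dots+m_6,\qquad s=C\cdot c_1=2k-r,\qquad t=C\cdot l_{1,6}=k-m_1-m_6,
\]
so that $C\cdot q=s+t$. No line has larger intersection with $C$ than $c_1$.
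Indeed, \eqref{eq:normal} gives $C\cdot c_i=s-m_1+m_i\leq s$ and
\[
\max\{C\cdot e_i,\ C\cdot l_{i,j}\}\leq k-m_5-m_6=s-(k-m_2-m_3-m_4)\leq s.
\]

Suppose that $4h-C$ is big and not nef. Then it is negative on some line and
positive on $q$, so
\[
s\geq5\qquad\text{and}\qquad s+t\leq7.
\]
In particular $C$ is not a line, so $m_6=C\cdot e_6\geq0$. By \eqref{eq:normal},
\begin{equation}\label{eq:t}
t\geq m_2+m_3-m_6\geq m_2\geq0.
\end{equation}
If $t=0$, then $C\sim k(L-e_1)$ has arithmetic genus $1-k$. This forces
$s=2k\leq2$, a contradiction. Hence $(s,t)$ is $(5,2)$, $(5,1)$ or $(6,1)$. Note
also that $r\equiv s\pmod 2$.

If $m_2\geq2$, then \eqref{eq:t} gives $t=m_2=2$ and $m_3=\dots=m_6$. Then $s=5$
is odd and $r=2+4m_6$ is even, which is impossible. So $(m_2,\dots,m_6)$
consists of $r$ ones followed by $5-r$ zeros. Moreover \eqref{eq:t} excludes
$r\in\{2,3,4\}$ when $t=1$. This leaves the six triples $(s,t,r)$ of Table
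\ref{table}. Each one determines the type, since $k=(s+r)/2$ and $m_1=k-t-m_6$.

Conversely, for these six types $4h-C$ is negative on $c_1$, and the last column
of the table shows that it is big.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|}
\hline
\# & $(s,t)$ & $r$ & Type of $C$ & Class of $4h-C$\\
\hline
1 & $(5,2)$ & $1$ & $(3;1,1,0,0,0,0)$ & $\Lambda+c_1+c_2$\\
2 & $(6,1)$ & $0$ & $(3;2,0,0,0,0,0)$ & $\Lambda+2c_1$\\
3 & $(5,2)$ & $3$ & $(4;2,1,1,1,0,0)$ & $\Lambda+c_1+l_{5,6}$\\
4 & $(5,2)$ & $5$ & $(5;2,1,1,1,1,1)$ & $\Lambda+c_1$\\
\hline
5 & $(5,1)$ & $1$ & $(3;2,1,0,0,0,0)$ & $h+2c_1+c_2$\\
6 & $(5,1)$ & $5$ & $(5;3,1,1,1,1,1)$ & $h+2c_1$\\
\hline
\end{tabular}
\medskip
\caption{The types in $\TII$ (cases 1--4) and in $\TI$ (cases 5 and 6).}
\label{table}
\end{table}

\section{Existence of the links}\label{sec:existence}

\subsection{The flips are terminal}

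The next statement is the key step. It holds for every type of $C$.

\begin{proposition}\label{prop:terminal}
Let $\chi\colon X\dashrightarrow X'$ be a composition of $(K+S)$-flips. Then
$X'$ is terminal and $S'\setminus U'$ is finite.
\end{proposition}

\begin{proof}
Let $F$ be an exceptional divisor over $X'$, and hence over $X$. If its centre
on $X'$ meets $U'$, then $a(F,X')>0$ because $U'\cong U$ is smooth. Otherwise
Lemma \ref{lem:standard}(1) and (2) give
\begin{equation}\label{eq:discrepancy}
a(F,X')\geq a(F,X',S')>a(F,X,S)\geq0.
\end{equation}
So $X'$ is terminal.

Suppose that $S'\setminus U'$ contains a curve $\Gamma$. By Lemma
\ref{lem:standard}(3), $X'$ is smooth at the generic point of $\Gamma$. Blowing
up $\Gamma$ therefore gives a divisor $F$ with centre $\Gamma$ and
$a(F,X',S')=1-\mult_\Gamma S'\leq0$. This contradicts \eqref{eq:discrepancy}.
\end{proof}

\subsection{Conclusion}

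\begin{proof}[Proof of Theorem \ref{thm:criterion}]
One implication is Corollary \ref{cor:necessary}. For the other, assume that
$4h-C$ is big. The pair $(X,S)$ is log smooth, hence dlt, and $K_X+S\sim-H$ is
not pseudoeffective. Let $\chi$ and $g$ be given by Theorem \ref{thm:mmp} for
this pair. Then $H'\cdot\gamma>0$ for every curve $\gamma$ contracted by $g$. So
$H'$ is not pulled back from $Z$, which proves condition (3) of Definition
\ref{def:link}. Condition (1) holds by Proposition \ref{prop:terminal}. It
remains to show that
\[
-K_{X'}\cdot\gamma=H'\cdot\gamma+S'\cdot\gamma
\]
is positive for one such curve $\gamma$.

This is clear if $S'\cdot\gamma\geq0$. Otherwise all contracted curves lie in
$S'$, so $g$ is divisorial and contracts $S'$. Infinitely many of these curves
avoid the finite set $S'\setminus U'$: take general hyperplane sections of $S'$
if $g(S')$ is a point, and components of general fibres of $S'\to g(S')$ if
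$g(S')$ is a curve. Their preimages $\delta=\chi^{-1}(\gamma)$ are infinitely
many projective curves in $S\cap U$, and
\[
-K_{X'}\cdot\gamma=-K_X\cdot\delta=(4h-C)\cdot\delta.
\]
A big divisor on a surface is the sum of an ample and an effective
$\QQ$-divisor, so it is positive on all but finitely many curves. Hence
$-K_{X'}\cdot\gamma>0$.
\end{proof}

Proposition \ref{prop:terminal} applies to each intermediate $3$-fold as well.
So the map $\chi$ just constructed is a sequence of anti-flips, flops and flips
between $\QQ$-factorial terminal $3$-folds.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:weakFano}, $4h-C$ is not nef. Now combine Theorem
\ref{thm:criterion} with Proposition \ref{prop:list}.
\end{proof}

\section{Study of the links}\label{sec:study}

Let $C$ have one of the types of Table \ref{table}. Fix any Sarkisov diagram for
$C$ and a curve $\gamma$ contracted by $g$. Write $S\sim_\QQ\alpha H+\beta M$ as
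in Lemma \ref{lem:sign}, so that $\alpha$ is a positive multiple of
$S'\cdot\gamma$. Restricting to $S$ and intersecting with the nef class $q$, we
get
\begin{equation}\label{eq:alpha}
2\alpha\leq(3h-C)\cdot q=6-C\cdot q.
\end{equation}

\subsection{Cases 1 through 4}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Here $C\cdot q=7$, so $S'\cdot\gamma<0$ by \eqref{eq:alpha}. All curves
contracted by $g$ therefore lie in $S'$, and $g$ is divisorial. The link is of
Type II, and it ends at a terminal Fano $3$-fold of Picard rank $1$, as noted
after Definition \ref{def:link}.
\end{proof}

\subsection{Cases 5 and 6}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By \eqref{eq:basic} and Table \ref{table}, we have $S|_S\sim N$, where
$N=2c_1+c_2$ in case 5 and $N=2c_1$ in case 6. The support $B$ of $N$ is a
disjoint union of $(-1)$-curves, so $h^0(S,nN)=1$ for all $n\geq0$. The
sequences
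\[
0\to\OO_X((n-1)S)\to\OO_X(nS)\to\OO_S(nN)\to0
\]
give $h^0(X,nS)\leq n+1$. Equality holds for $n=1$, because $H^1(X,\OO_X)=0$.
Thus $|S|$ is a pencil with base locus $B$. If $\sigma_0,\sigma_1$ is a basis of
$H^0(X,S)$, then the $n+1$ monomials $\sigma_0^i\sigma_1^{n-i}$ are linearly
independent, so they span $H^0(X,nS)$.

The pencil $|S'|$ has no fixed component and $g$ contracts infinitely many
curves, so $S'\cdot\gamma\geq0$. Since $C\cdot q=6$, \eqref{eq:alpha} now forces
$\alpha=0$, that is, $S\sim_\QQ\beta M$. Hence for some $n>0$ the system $|nS'|$
is base point free and defines $g$. It is spanned by the monomials above, so
$\sigma_0$ and $\sigma_1$ have no common zero on $X'$, and
\[
g=(\sigma_0:\sigma_1)\colon X'\to Z\cong\PP^1.
\]
The link is therefore of Type I. A general fibre $T'$ of $g$ is smooth by Lemma
\ref{lem:standard}(3) and generic smoothness, and it is a del Pezzo surface by
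adjunction.

It remains to find its degree. The surface $T'$ is the strict transform of a
general $T\in|S|$. The cubic $\pi(T)$ is smooth, being general in a pencil with
a smooth member. So $T\cong\pi(T)$ has Picard rank $7$, and the components of
$B$ are disjoint lines on it. We have $B\cap U=\emptyset$, since $|S'|$ has no
base points. Each of $X\setminus U$ and $X'\setminus U'$ contains only finitely
many curves, and a curve not contained in the base locus of a pencil lies in at
most one member. Therefore $T'\setminus U'$ is finite, and $T\setminus U$ is the
union of $B$ and a finite set. It follows that
\[
\Pic(T')\cong\Pic(T'\cap U')\cong\Pic(T\cap U)
\cong\Pic(T)/\langle\text{components of }B\rangle.
\]
This group has rank $5$ in case 5 and rank $6$ in case 6. The degree
$10-\rho(T')$ is thus $5$ and $4$ respectively.
\end{proof}

\begin{remark}
As in \cite{Zikas}, we have taken $C$ smooth, but the argument covers any
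integral curve $C\subset S$. In local analytic coordinates write $S=\{z=0\}$ and
$C=\{z=\varphi(x,y)=0\}$. Then $X$ has the two charts $z=u\varphi$ and
$\varphi=vz$. The first is smooth and contains the strict transform of $S$. The
second has only isolated $cA$ singularities, which are terminal
\cite[Corollary 5.38]{KM} and hence rational. The Cartier divisor $E$ is a
$\PP^1$-bundle over $C$, so it is prime, and $H$ and $E$ still generate
$\Cl(X)$. Thus $X$ is $\QQ$-factorial, terminal and smooth along $S$. It follows
that $(X,S)$ is dlt and that $a(F,X,S)\geq0$ for every exceptional $F$. The
proofs then apply as written, with ``$U$ is terminal'' in place of ``$U$ is
smooth'' in Proposition \ref{prop:terminal}.
\end{remark}

\end{document}
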